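\documentclass[10pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{localsetup}[theorem]{Local Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\nC}{\mathbb{C}}
\newcommand{\nP}{\mathbb{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bII}{\mathbf{II}}
\newcommand{\bIII}{\mathbf{III}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\uIm}{Im}

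\begin{document}

\title[Sharp vanishing theorems for fundamental forms]{Sharp vanishing theorems for fundamental forms of algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the higher fundamental forms of a variety in terms of the span of any number of generic osculating spaces. This extends a vanishing theorem of Ein and Niu to its optimal range and turns it into a necessary and sufficient condition. For two osculating spaces we obtain an optimal inequality valid for every variety. We also characterize Veronese varieties as an extremal case.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The ground field is $\nC$. Let $X\subseteq\nP^r$ be a quasi-projective variety of dimension $n\geq1$ and put $V=H^0(\nP^r,\sO_{\nP^r}(1))$. A generic point $x\in X$ carries a flag of osculating spaces $\bT^k_x(X)$, of dimensions $\ft_k$. The growth of this flag is governed by the fundamental forms $\bF_{j,x}$ of Griffiths-Harris \cite{GH}. One has
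$$h_j:=\rank\bF_{j,x}=\ft_j-\ft_{j-1},$$
and $\bF_{j,x}=0$ exactly when $X\subseteq\bT^{j-1}_x(X)$. Algebraic accounts of the theory can be found in \cite{EN} and \cite{MP}.

Fundamental forms tend to vanish when generic osculating spaces are in special position. Griffiths-Harris \cite[6.15]{GH} showed that the third fundamental form $\bIII$ is zero if the secant variety is degenerate while the tangent variety is not. Landsberg \cite[10.2]{La} reached the same conclusion for every nonsingular projective variety with degenerate secant variety. Ein-Niu found a statement in every order which contains both results. Let $g_k$ be the $k$-th Gauss map $x\mapsto\bT^k_x(X)$. Its differential assigns to $u\in T_x(X)$ a linear map
$$dg_{k,x}(u):\widehat{\bT}^k_x(X)\longrightarrow V^*/\widehat{\bT}^k_x(X),$$
where the hat denotes the affine cone. Let $\theta_k$ be the rank of this map for generic $x$ and $u$, and let $\delta_k\geq-1$ be the dimension of the intersection of two generic $k$-th osculating spaces. Their theorem \cite[Theorem 1.1]{EN} says that for $k\geq1$,
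\begin{equation}\label{eq:EN}
\ft_k=\theta_k+\delta_k\quad\Longrightarrow\quad\bF_{k+2,x}=0.
\end{equation}

We address three questions raised by \eqref{eq:EN}: what remains true when the equality fails, what the correct converse is, and which varieties are extremal. It is useful to allow more than two points. For $s\geq1$, generic points $x,x_0,\ldots,x_s\in X$ and generic vectors $u_1,\ldots,u_s\in T_x(X)$, put
$$\sigma_{k,s}=\dim\big\langle\bT^k_{x_0}(X),\ldots,\bT^k_{x_s}(X)\big\rangle,\qquad \theta_{k,s}=\dim\sum_{i=1}^s\uIm dg_{k,x}(u_i),$$
and define the {\em excess}
$$e_{k,s}=e_{k,s}(X)=\sigma_{k,s}-\ft_k-\theta_{k,s}.$$
It compares the span of $s+1$ generic osculating spaces with the span of one of them and $s$ of its first order deformations. Since $\sigma_{k,1}=2\ft_k-\delta_k$, we have $e_{k,1}=\ft_k-\theta_k-\delta_k$.

\begin{theorem}\label{thm:vanishing}
Let $X\subseteq\nP^r$ be a quasi-projective variety of dimension $n$ and let $x\in X$ be a generic point. Let $k,s\geq1$ and write $e=e_{k,s}$. Then $e\geq0$ and the following hold.
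\begin{enumerate}
\item If $e<s(k+1)-1$, then $\bF_{k+2+e,x}=0$.
\item If $k\geq2$ and $e<s(k+1)-1$, or if $k=1$ and $e<s$, then
$$\sum_{j\geq k+2}\rank\bF_{j,x}\leq e,$$
with equality when $s\geq n$.
\item $\bF_{k+2,x}=0$ if and only if $e_{k,s'}=0$ for some $s'\geq1$, if and only if $e_{k,n}=0$.
\end{enumerate}
For all $k$ and $s$, the ranges of $e$ and the conclusions in {\rm(1)} and {\rm(2)} are optimal.
\end{theorem}

The implication \eqref{eq:EN} is the case $s=1$, $e=0$. Already for two points the theorem gives more: if $\ft_k=\theta_k+\delta_k+e$ with $e<k$, then $\bT^{k+1}_x(X)$ has codimension at most $e$ in the linear span of $X$. For $k=1$ it is a statement about the variety $\Sec^s(X)$ swept out by the spans of $s+1$ points, because Terracini's lemma gives
$$e_{1,s}=\dim\Sec^s(X)-n-\dim\bII_x(U,T_x(X)),\qquad U=\langle u_1,\ldots,u_s\rangle.$$
The shorter range for $k=1$ in (2) is forced by the quadratic Veronese embeddings of quadrics.

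Outside the range of (1) no vanishing can be deduced, but the ranks of the fundamental forms are still constrained. For two points we find the optimal constraint, with no hypothesis on the excess. Given $d\geq1$, every integer $h>0$ has a unique Macaulay expansion $h=\sum_{i=p}^d\binom{a_i}{i}$ with $a_d>\cdots>a_p\geq p\geq1$. For $1\leq q\leq d$ put
$$\partial^q_d(h)=\sum_{i=\max\{p,q\}}^d\binom{a_i-q}{i-q},\qquad \partial^q_d(0)=0.$$

\begin{theorem}\label{thm:inequality}
For every quasi-projective variety $X\subseteq\nP^r$ and every $k\geq1$,
\begin{equation}\label{eq:main}
\ft_k-\theta_k-\delta_k\ \geq\ \sum_{j=1}^k\partial^{2j+1}_{k+1+j}(h_{k+1+j}).
\end{equation}
The bound is attained for every sequence of ranks that occurs. More precisely:
\begin{enumerate}
\item There is a projective variety with the same numbers $h_j$ as $X$ for which \eqref{eq:main} is an equality for all $k$.
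\item For each $k\geq2$ there is a nonsingular projective variety $Y$, with the same numbers $h_j$ as $X$ for $j\geq k+2$, for which \eqref{eq:main} is an equality. One can arrange that all $k$-th osculating spaces of $Y$ have the maximal dimension $\binom{\dim Y+k}{k}-1$ and that any two of them meet.
\end{enumerate}
\end{theorem}

The right-hand side of \eqref{eq:main} is at least $\sum_{j=1}^k\min\{h_{k+1+j},\,k+1-j\}$. Part (2) shows that Landsberg's theorem has no direct analogue for $k\geq2$: even on a nonsingular projective variety, the condition $\delta_k\geq0$ gives no bound in terms of $k$ for the order of the last nonzero fundamental form.

Our third result concerns varieties whose osculating spaces are as large as possible. Write $v_d(\nP^n)$ for the $d$-th Veronese variety.

\begin{theorem}\label{thm:veronese}
Let $X\subseteq\nP^r$ be a nondegenerate quasi-projective variety of dimension $n$. Let $1\leq s<n$ and $k<d\leq2k$, and assume $\ft_d=\binom{n+d}{n}-1$. Then $e_{k,s}(X)\geq e_{k,s}(v_d(\nP^n))$. Equality holds if and only if $X$ is projectively equivalent to an open subset of $v_d(\nP^n)$.
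\end{theorem}

\begin{corollary}\label{cor:severi}
Let $X\subseteq\nP^r$ be a nondegenerate quasi-projective variety of dimension $n\geq2$ and let $k\geq1$. Then $e_{k,n-1}=0$ if and only if either
\begin{enumerate}
\item $\bF_{k+2,x}=0$ at a generic point and $r<\binom{n+k+1}{n}-1$, or
\item $X$ is projectively equivalent to an open subset of $v_{k+1}(\nP^n)$.
\end{enumerate}
In particular, this describes all surfaces with $\ft_k=\theta_k+\delta_k$.
\end{corollary}

These are higher order versions of the characterizations of $v_2(\nP^n)$ by Severi and Zak (see \cite{Za}). The proof of Theorem \ref{thm:veronese} reduces the statement to a differential criterion that goes back to Bompiani \cite{Bo}.

The idea of letting two points collide along a curve is the basis of \cite{GH}, \cite{La} and \cite{EN}, and Landsberg \cite[Section 10]{La} suggests treating higher secant varieties in a similar way. We rescale the whole germ of $X$ instead. The limit is the Euler-symmetric variety of Fu-Hwang \cite{FH} with the same fundamental forms, and on it the question becomes one of polynomial interpolation. The most delicate step is Proposition \ref{p:step}, which raises the range in Theorem \ref{thm:vanishing}(2) from the easy value $sk$ to the optimal one.

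\bigskip
Section 2 carries out the reduction to polynomials, and Section 3 contains the interpolation estimates. Theorems \ref{thm:vanishing} and \ref{thm:inequality} are proved in Section 4.1, and the results on Veronese varieties in Section 4.2.

\bigskip
\noindent{\bf Convention.} Varieties are reduced and irreducible. In $\nC[z_1,\ldots,z_n]$, we write $S_j$ for the forms of degree $j$ and $P_j$ for the polynomials of degree at most $j$. The derivative in the direction $u\in\nC^n$ is $D_u$. An integer $k\geq1$ is fixed. If $W$ is a space of functions or sections, then $W(p_0,\ldots,p_s)$ is the subspace of elements vanishing to order at least $k+1$ at each of the points $p_i$.

\section{Fundamental forms and systems of polynomials}

\noindent This section bounds the excess from below by a number that depends only on the fundamental forms at one point. None of our invariants changes if $\nP^r$ is replaced by the span of $X$, so from now on $X$ is nondegenerate.

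\subsection{The system of fundamental forms}

\begin{localsetup}\label{setup}
Choose holomorphic coordinates $z_1,\ldots,z_n$ on a small ball $B\subseteq X$ centered at a generic point $x$, and trivialize $\sO_X(1)$ on $B$. Then $V$ is a space of holomorphic functions on $B$. For $y\in B$ put
$$V^j_y=\{f\in V\mid\ord_yf\geq j\}.$$
This is the space of linear equations of $\bT^{j-1}_y(X)$, and it is zero for large $j$. As $x$ is generic, the $V^j_y$ form vector bundles on $B$. Taking the term of degree $j$ of the Taylor series gives a map $V^j_x\to S_j$. This map is the transpose of $\bF_{j,x}$. We denote its image by $M_j$, so that $\dim M_j=h_j$, and we put $M=\bigoplus_{j\geq0}M_j$.
\end{localsetup}

The next lemma is standard. Its first part is due to Cartan; compare \cite[Sections 2 and 3]{EN} and \cite{MP}.

\begin{lemma}\label{l:cartan}
The space $M$ is closed under differentiation. For generic $u_1,\ldots,u_s\in\nC^n$ one has $\theta_{k,s}=h_{k+1}-\dim C_s$, where
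$$C_s=\{F\in M_{k+1}\mid D_{u_1}F=\cdots=D_{u_s}F=0\}.$$
\end{lemma}

\begin{proof}
Let $f\in V^j_x$ have degree $j$ term $F$, and extend $f$ to a holomorphic family $f_t\in V^j_{tu}$. The function $f_t(z+tu)$ has order at least $j$ at $z=0$. So does its derivative at $t=0$, which is $\dot f+D_uf$. Hence $\dot f$ lies in $V^{j-1}_x$ and its degree $j-1$ term is $-D_uF$. This proves the first assertion.

For $j=k+1$, the map $f\mapsto(\dot f\bmod V_x^{k+1})$ is, up to sign, the transpose of $dg_{k,x}(u)$. So $f\in V^{k+1}_x$ annihilates $\uIm dg_{k,x}(u)$ if and only if $D_uF=0$. This gives the second assertion.
\end{proof}

We have $\sigma_{k,s}=r-\dim V(x_0,\ldots,x_s)$ and $r=\ft_k+\sum_{j\geq k+1}h_j$. Therefore
\begin{equation}\label{eq:excess}
e_{k,s}=\sum_{j\geq k+2}h_j+\dim C_s-\dim V(x_0,\ldots,x_s).
\end{equation}

\begin{definition}
A {\em system} is a finite dimensional graded subspace of $\nC[z_1,\ldots,z_n]$ that is closed under differentiation. If a system $M$ contains $P_1$, it embeds $\nC^n$ in a projective space, and $X_M$ denotes the closure of the image.
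\end{definition}

Systems containing $P_1$ are the symbol systems of \cite{FH}, and the $X_M$ are the Euler-symmetric varieties. By Taylor's formula a system is invariant under translations. Hence Local Setup \ref{setup} applies to $X_M$ at the origin, with $V=M$, and the system it produces is $M$ itself.

\subsection{Two degenerations}

\begin{definition}\label{d:N}
Let $M$ be a system and put $M^+=M+P_{k+1}$. For generic points $u_0,u_1,\ldots$ of $\nC^n$ define
$$H_i=M^+(u_0,\ldots,u_i),\qquad K_i=P_{k+1}(u_0,\ldots,u_i),\qquad N_i=N_i(M)=\dim H_i/K_i.$$
\end{definition}

By translation invariance we always take $u_0=0$. Then $K_i$ consists of the forms of degree $k+1$ killed by $D_{u_1},\ldots,D_{u_i}$. The natural maps $H_{i+1}/K_{i+1}\to H_i/K_i$ are injective, and
$$N_0=\sum_{j\geq k+2}\dim M_j.$$

\begin{proposition}\label{p:degeneration}
In Local Setup \ref{setup}, one has $\dim V(x_0,\ldots,x_s)\leq\dim M(u_0,\ldots,u_s)$ for generic points $x_i\in X$ and $u_i\in\nC^n$. Consequently
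$$e_{k,s}\geq N_0(M)-N_s(M)\geq0.$$
\end{proposition}

\begin{proof}
Choose a basis $f_0,\ldots,f_r$ of $V$ whose leading forms are a basis of $M$, and let $d_a=\ord_xf_a$. The functions $t^{-d_a}f_a(tz)$ extend holomorphically to $t=0$, where they become these leading forms. Consider the matrix of their $k$-jets at $u_0,\ldots,u_s$. Its kernel is isomorphic to $V(tu_0,\ldots,tu_s)$ for small $t\neq0$, and to $M(u_0,\ldots,u_s)$ for $t=0$. The first inequality follows from semicontinuity, applied in $t$ and then in $(x_0,\ldots,x_s)$.

Since $M(u_0,\ldots,u_s)\cap K_s=C_s$, we have $\dim M(u_0,\ldots,u_s)-\dim C_s\leq N_s$. Now apply \eqref{eq:excess}.
\end{proof}

The second degeneration is the usual passage to a Borel-fixed point. Call a system {\em strongly stable} if it is invariant under all invertible substitutions $z_l\mapsto\sum_{j\leq l}a_{lj}z_j$. Equivalently, it is spanned by monomials, and replacing a factor $z_l$ of one of its monomials by $z_j$ with $j<l$ gives another of its monomials.

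\begin{lemma}\label{l:borel}
For every system $M$ there is a strongly stable system $M'$ with $\dim M'_j=\dim M_j$ for all $j$ and $N_i(M')\geq N_i(M)$ for all $i$.
\end{lemma}

\begin{proof}
The systems with given graded dimensions form a closed $\mathrm{GL}_n$-invariant subset of a product of Grassmannians. On this set each $N_i$ is invariant and upper semicontinuous. Apply Borel's fixed point theorem to the closure of the orbit of $M$.
\end{proof}

\begin{remark}\label{r:coordinates}
Let $M$ be strongly stable and $i\leq n$. A triangular change of coordinates preserves $M$, so we may assume that the generic vectors $u_1,\ldots,u_i$ span $\{z_{i+1}=\cdots=z_n=0\}$. For $i=1$ we may take $u_1=(1,0,\ldots,0)$.
\end{remark}

\section{Interpolation at generic points}

\noindent We now estimate $N_0-N_s$ for a system $M$, keeping the notation of Definition \ref{d:N}.

\subsection{Any number of points}

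We start with a bound in terms of the top degree of $M$.

\begin{proposition}\label{p:length}
If $\ell\geq1$ and $M_{k+1+\ell}\neq0$, then $N_0-N_s\geq\min\{\ell,\,s(k+1)-1\}$.
\end{proposition}

\begin{proof}
Put $E_0=\sum_lz_l\,\partial/\partial z_l-(k+1)$. Consider the following linear functionals of $f\in H_0$:
\begin{align*}
&(D_{u_1}^aE_0f)(u_i), &&0\leq a\leq k-1,\quad 1\leq i\leq s,\\
&(D_{u_1}^kf)(u_i)-(D_{u_1}^{k-1}D_{u_i}f)(u_1), &&2\leq i\leq s.
\end{align*}
They involve only the $k$-jets of $f$ at the $u_i$, so they vanish on $H_s$. They also vanish on $K_0=S_{k+1}$, by Euler's formula and the symmetry of the polarization of a form. Hence the rank of this family of functionals is at most $N_0-N_s$.

The rank can only drop when the $u_i$ are specialized. Take $u_i=iu$ for $1\leq i\leq s$, with $u$ generic, and put $g(t)=f(tu)$. The functionals become
\begin{equation}\label{eq:line}
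i\,g^{(a+1)}(i)-(k+1-a)\,g^{(a)}(i)\qquad\text{and}\qquad g^{(k)}(i)-i\,g^{(k)}(1).
\end{equation}
Let $m=\min\{\ell,s(k+1)-1\}$. As $M_j\neq0$ for $j\leq k+1+\ell$, every $g$ in the span of $t^{k+2},\ldots,t^{k+1+m}$ arises from some $f$. It suffices to show that such a $g$ is zero if it is killed by \eqref{eq:line}.

Choose $\lambda\in\nC$ so that $\tilde g=g-\lambda t^{k+1}$ satisfies $\tilde g^{(k)}(1)=0$. Then $\tilde g$ is also killed by \eqref{eq:line}. The second group of functionals gives $\tilde g^{(k)}(i)=0$ for $1\leq i\leq s$. The first group then gives $\tilde g^{(a)}(i)=0$ for $a=k-1,\ldots,0$. So $\tilde g$ has zeros of order at least $k+1$ at $0,1,\ldots,s$, while its degree is less than $(s+1)(k+1)$. Thus $\tilde g=0$, and so $g=0$.
\end{proof}

To replace $\ell$ by $N_0$ in this estimate, we add the points one at a time. For a polynomial map $\phi:\nC^n\to\nC^N$, let $T^l_u\phi$ be the span of the partial derivatives of $\phi$ of order at most $l$ at $u$. Call $\phi$ {\em nondegenerate} if its components are linearly independent, and write $[\phi]$ for the induced rational map to $\nP^{N-1}$.

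\begin{lemma}\label{l:curve}
Let $\phi$ be nondegenerate and $u$ generic.
\begin{enumerate}
\item $\dim T^l_u\phi\geq\min\{l+1,N\}$ for all $l\geq0$.
\item Suppose $2\leq k<N$ and $\dim T^{k-1}_u\phi=k$. Then the image of $[\phi]$ is a curve. If $\psi$ is nondegenerate and $T^{k-1}_u\psi=T^{k-1}_u\phi$ for generic $u$, then $[\psi]=[\phi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $T^l_u\phi=T^{l+1}_u\phi$ for generic $u$, this space does not depend on $u$, so it is $\nC^N$. This proves (1).

In (2) it follows that $\dim T^1_u\phi=2$, so the image is a curve. Near a generic point write $\phi=g\cdot\gamma(\tau)$, where $g$ is a unit, $\tau$ is a submersion to a disc and $\gamma$ is a nondegenerate arc in $\nC^N$. Then $T^l\phi=\langle\gamma,\ldots,\gamma^{(l)}\rangle$. The vectors $\gamma,\ldots,\gamma^{(k)}$ are independent because $k<N$. Hence for $1\leq l\leq k-1$, the sections of $T^{l-1}\phi$ are exactly the sections of $T^l\phi$ whose first derivatives lie in $T^l\phi$. So the bundle $T^{k-1}\phi$ determines $T^0\phi$. The same argument applies to $\psi$.
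\end{proof}

Fix $i\geq0$ and put $N=N_i$. Choose $\mathbf f=(f_1,\ldots,f_N)$ with entries in $H_i$ giving a basis of $H_i/K_i$. For $0\leq j\leq i$ put
$$E_j=E_0-D_{u_j},\qquad \phi_j=E_j\mathbf f:\nC^n\longrightarrow\nC^N=(H_i/K_i)^*.$$
The kernel of $E_j$ consists of the forms of degree $k+1$ in $z-u_j$, and its intersection with $H_i$ is $K_i$. So each $\phi_j$ is nondegenerate. If $f\in H_{i+1}$, then $E_jf$ has order at least $k$ at $u_{i+1}$. Thus
\begin{equation}\label{eq:perp}
T^{k-1}_{u_{i+1}}\phi_j\subseteq(H_{i+1}/K_{i+1})^\perp\qquad\text{for }0\leq j\leq i.
\end{equation}
The right-hand side has dimension $N_i-N_{i+1}$, so Lemma \ref{l:curve}(1) gives
\begin{equation}\label{eq:step}
N_i-N_{i+1}\geq\min\{k,N_i\}.
\end{equation}

\begin{proposition}\label{p:step}
Let $M$ be strongly stable, $k\geq2$ and $i\geq1$. If $N_i\geq k+2$, then $N_i-N_{i+1}\geq k+1$.
\end{proposition}

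\begin{proof}
If $i\geq n$, then $K_i=0$, so $N_i-N_{i+1}=\dim T^k_{u_{i+1}}\mathbf f\geq k+1$ by Lemma \ref{l:curve}(1).

Let $i<n$. In view of \eqref{eq:step}, we assume $N_i-N_{i+1}=k$ and derive a contradiction. Write $y=(z_1,\ldots,z_i)$ and $w=(z_{i+1},\ldots,z_n)$. By Remark \ref{r:coordinates} we may suppose that $u_0,\ldots,u_i$ affinely span $\Sigma=\{w=0\}$. Let $I$ be the ideal of $\Sigma$. By Lemma \ref{l:curve}, the inclusions \eqref{eq:perp} are equalities, and $[\phi_0],\ldots,[\phi_i]$ are one and the same rational map $\varphi$ onto a nondegenerate curve $\Gamma\subseteq\nP^{N-1}$.

\begin{claim}
$H_i\subseteq I^{k+1}$.
\end{claim}

{\em Proof of Claim.} The space $K_i$ consists of the forms of degree $k+1$ in $w$, so we need only treat the entries of $\mathbf f$. For generic $v\in\nC^{n-i}$, consider the linear space $\Pi=\{(y,tv)\}$, with coordinates $(y,t)$. It contains $\Sigma$ as the hyperplane $t=0$.

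Suppose first that $\varphi$ is constant on $\Pi$. Then $\varphi$ factors through the projection $(y,w)\mapsto[w]\in\nP^{n-i-1}$. So $\varphi=[\mathbf p(w)]$, where the entries of $\mathbf p$ are forms of the same degree with no common factor, and each $\phi_j$ is a polynomial multiple of $\mathbf p$. A generic line of $\nP^{n-i-1}$ dominates $\Gamma$. The entries of $\mathbf p$ therefore restrict to $N$ independent binary forms, and their degree is at least $N-1\geq k+1$. Hence $E_jf\in I^{k+1}$ for every entry $f$ of $\mathbf f$ and all $j\leq i$.

Let $f'$ be the sum of the terms of $f$ of degree at most $k$ in $w$. The $E_j$ preserve the degree in $w$, so $E_jf'=0$ for all $j\leq i$. This says that $f'$ is a form of degree $k+1$ killed by $D_{u_1},\ldots,D_{u_i}$, that is, a form of degree $k+1$ in $w$. So $f'=0$, as required.

Suppose now that $\varphi$ is not constant on $\Pi$. Consider the morphism
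$$\mathbf q=t^{-(k+1)}\,\mathbf f(y,tv):\Pi\setminus\Sigma\longrightarrow\nC^N.$$
If $\xi_j$ is the radial vector field on $\Pi$ centered at $u_j$, then $\xi_j\mathbf q=t^{-(k+1)}\phi_j|_\Pi$. The fields $\xi_0,\ldots,\xi_i$ form a frame on $\Pi\setminus\Sigma$ and the $\phi_j$ are proportional, so $\mathbf q$ has generic rank one. Since $\Pi$ dominates $\Gamma$, the entries of $\phi_0|_\Pi$ are independent. Hence $1,q_1,\ldots,q_N$ are linearly independent.

By L\"uroth's theorem, the normalization of the closure of the image of $\mathbf q$ is $\nP^1\setminus\Delta$ for a finite set $\Delta$. Thus $\mathbf q=\mathbf c\circ\rho$ for morphisms
$$\rho:\Pi\setminus\Sigma\longrightarrow\nP^1\setminus\Delta,\qquad\mathbf c:\nP^1\setminus\Delta\longrightarrow\nC^N.$$
Assume that $\mathbf q$ has a pole along $\Sigma$. Then $\rho$, as a rational map on $\Pi$, sends $\Sigma$ to a point of $\Delta$, which we take to be $\infty$. So $\rho$ is an element of $\nC[y,t,t^{-1}]$ with a pole along $\Sigma$.

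If $\Delta$ had a second point, we could take it to be $0$. Then $\rho$ would be a unit of this ring, and $\mathbf f|_\Pi$ would depend only on $t$. As $\mathbf f$ has order at least $k+1$ at the origin, $\mathbf q$ would have no pole. Therefore $\Delta=\{\infty\}$, and the entries of $\mathbf c$ are polynomials. Their degrees are at most $k+1$, because the pole of $\mathbf q$ has order at most $k+1$. The independence of $1,q_1,\ldots,q_N$ now gives $N\leq k+1$, contrary to the hypothesis.

So $\mathbf q$ has no pole, which means that $t^{k+1}$ divides $\mathbf f(y,tv)$ for generic $v$. The claim follows.

\medskip
As $N_i>0$, the space $H_i$ contains a polynomial of degree at least $k+2$. By the claim, $M$ contains a monomial of degree at least $k+2$ whose degree in $w$ is at least $k+1$. Replacing some of its factors by $z_1$, we obtain $y^\alpha w^\beta\in M$ with $|\beta|=k$ and $|\alpha|\geq2$. Let $a(y)$ be the affine function on $\Sigma$ that agrees with $y^\alpha$ at $u_0,\ldots,u_i$. Then $(y^\alpha-a(y))w^\beta$ lies in $M^+$ and has order at least $k+1$ at these points. It belongs to $H_i$ but not to $I^{k+1}$, which contradicts the claim.
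\end{proof}

\begin{proposition}\label{p:total}
For every system $M$ one has $N_0-N_s\geq\min\{N_0,sk\}$. If $k\geq2$, then
$$N_0-N_s\geq\min\{N_0,\,s(k+1)-1\}.$$
\end{proposition}

\begin{proof}
By Lemma \ref{l:borel} we may take $M$ strongly stable. We may also assume $N_s>0$. Then \eqref{eq:step} gives $N_i-N_{i+1}\geq k$ for all $i<s$, which proves the first assertion.

Let $k\geq2$ and suppose $N_0-N_s\leq s(k+1)-2$. Then $s\geq2$. For $1\leq i\leq s-2$ we have $N_i\geq2k+1$, so $N_i-N_{i+1}\geq k+1$ by Proposition \ref{p:step}. These lower bounds for the $s$ differences already add up to $s(k+1)-2$. Hence $N_0-N_1=k<N_0$. For $i=0$, the entries of $\phi_0$ form a basis of $E_0H_0=\bigoplus_{j\geq k+2}M_j$. By \eqref{eq:perp} and Lemma \ref{l:curve}(2), the rational map defined by this space has a curve as its image.

Assume $M_{k+3}\neq0$. Suppose some $M_j$ with $j\geq k+2$ contains independent forms $F,F'$. Choose a nonzero $F''\in M_{j'}$ with $j'\geq k+2$ and $j'\neq j$. The function $F'/F$ is nonconstant and homogeneous of degree zero, while $F''/F$ is homogeneous of nonzero degree. So they are algebraically independent, which is impossible. Hence $\dim M_j\leq1$ for all $j\geq k+2$, and $M_{k+1+N_0}\neq0$. Proposition \ref{p:length} with $\ell=N_0$ gives a contradiction.

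Assume $M_{k+3}=0$. Then $M_{k+2}$ maps $\nP^{n-1}$ rationally onto a curve, and a generic line dominates this curve. So restriction to the plane $\Pi=\langle u_1,u_2\rangle$ is injective on $M_{k+2}$. Let $f\in H_2$. Homogenize $f|_\Pi$ to a ternary form of degree $k+2$, with $u_0,u_1,u_2$ as the coordinate points. As these points have multiplicity at least $k+1$, each variable occurs with exponent at most one. Since $k+2>3$, we get $f|_\Pi=0$. Thus $f$ has no term of degree $k+2$, and $f\in K_2$. This gives $N_2=0$, again a contradiction.
\end{proof}

\subsection{Two points}

For two points and a strongly stable system there is an exact formula.

\begin{proposition}\label{p:two}
Let $M$ be strongly stable. For $1\leq j\leq k$, let $\nu_j$ be the number of monomials of degree $k-j$ that divide a monomial of $M_{k+1+j}$. Then
$$N_0-N_1=\nu_1+\cdots+\nu_k.$$
If $M\supseteq P_1$, this number equals $e_{k,1}(X_M)$.
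\end{proposition}

\begin{proof}
Take $u_1=(1,0,\ldots,0)$ and write $w=(z_2,\ldots,z_n)$. The space $M^+$ is a direct sum of blocks
$$\{g(z_1)w^\beta\mid\deg g+|\beta|\leq m_\beta\},\qquad m_\beta\geq k+1.$$
A polynomial $\sum g_\beta(z_1)w^\beta$ has order at least $k+1$ at $u_0$, respectively $u_1$, if and only if each $g_\beta$ has order at least $k+1-|\beta|$ at $0$, respectively $1$. So the spaces $H_0,H_1,K_0,K_1$ decompose according to the blocks.

A block with $|\beta|\geq k+1$ contributes equally to $N_0$ and $N_1$. A block with $|\beta|\leq k$ contributes $m_\beta-k-1$ to $N_0$ and $\max\{0,m_\beta+|\beta|-2k-1\}$ to $N_1$. The difference is
$$\min\{m_\beta-k-1,\ k-|\beta|\}=\#\{j\geq1\mid|\beta|\leq k-j,\ k+1+j\leq m_\beta\}.$$
Hence $N_0-N_1$ counts the pairs $(j,\mu)$, where $j\geq1$ and $\mu$ is a monomial of degree $k-j$ with $z_1^{2j+1}\mu\in M$. By strong stability, the last condition holds if and only if $\mu$ divides a monomial of $M_{k+1+j}$.

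Each block lies in $M$ or in $P_{k+1}$, so $H_1=M(u_0,u_1)+K_1$. Thus $N_1=\dim M(u_0,u_1)-\dim C_1$, and the last assertion follows from \eqref{eq:excess} with $V=M$.
\end{proof}

We recall Macaulay's theorem in the form we need. Order the monomials of degree $d$ by declaring $z^\alpha<z^\beta$ if $\alpha_l<\beta_l$ at the largest index $l$ where the exponents differ. Let $L_d(h)$ be the set of the first $h$ of them.

\begin{theorem}[Macaulay \cite{Ma}; see also \cite{CL}]\label{t:macaulay}
Let $1\leq q\leq d$. Any $h$ distinct monomials of degree $d$ have together at least $\partial^q_d(h)$ monomial divisors of degree $d-q$. For $L_d(h)$, the set of these divisors is $L_{d-q}(\partial^q_d(h))$.
\end{theorem}

The theorem is usually stated for $q=1$, and the general case follows by iteration.

\section{Vanishing theorems and extremal varieties}

\noindent We now return to the variety $X$, and $M$ denotes its system from Local Setup \ref{setup}.

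\subsection{Vanishing of fundamental forms}

The following examples will give the optimality in Theorem \ref{thm:vanishing}.

\begin{example}\label{ex:curve}
Let $X$ be the rational normal curve of degree $r=k+1+c$, with $c\geq0$. Then $\ft_k=k$, $\theta_{k,s}=1$ and $\sigma_{k,s}=\min\{r,(s+1)(k+1)-1\}$. So
$$e_{k,s}=\min\{c,\,s(k+1)-1\},\qquad\sum_{j\geq k+2}h_j=c,\qquad\bF_{k+1+c,x}\neq0.$$
Passing to a cone adds new coordinate functions to $V$ and changes none of the terms of \eqref{eq:excess}. So there are such examples in every dimension.
\end{example}

\begin{example}\label{ex:quadric}
Let $k=1$ and $X=v_2(Q)$, where $Q\subseteq\nP^{n+1}$ is a smooth quadric and $n\geq s$. Here $M_2=S_2$, so
$$\sum_{j\geq3}h_j=\binom{n+3}{2}-1-\binom{n+2}{2}=n+1,\qquad\dim C_s=\binom{n-s+1}{2}.$$
The quadrics of $\nP^{n+1}$ that are singular along the span of $x_0,\ldots,x_s\in Q$ give a subspace of $V(x_0,\ldots,x_s)$ of dimension $\binom{n-s+2}{2}$. By \eqref{eq:excess} we get $e_{1,s}\leq s$. Propositions \ref{p:degeneration} and \ref{p:total} then show that $e_{1,s}=s$.
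\end{example}

\begin{proof}[{\bf Proof of Theorem \ref{thm:vanishing}}]
By Proposition \ref{p:degeneration} we have $e\geq N_0-N_s\geq0$. If $\bF_{k+2+e,x}\neq0$, then Proposition \ref{p:length} with $\ell=e+1$ gives $e\geq\min\{e+1,s(k+1)-1\}$. This proves (1).

Since $N_0=\sum_{j\geq k+2}h_j$, the inequality in (2) follows from Proposition \ref{p:total}. If $s\geq n$, then $C_s=0$, and \eqref{eq:excess} gives $e\leq N_0$. This proves the equality in (2). It also shows that $\bF_{k+2,x}=0$ implies $e_{k,n}=0$, which together with (1) proves (3).

Example \ref{ex:curve} with $c=e$ shows that the conclusions of (1) and (2) cannot be improved. Taking $c$ large shows that for $e=s(k+1)-1$, neither the order of the last nonzero fundamental form nor $\sum_{j\geq k+2}h_j$ is bounded. For $k=1$, Example \ref{ex:quadric} shows that this sum is unbounded already when $e=s$.
\end{proof}

\begin{remark}
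In the last remark of \cite{EN} it is asked whether a degenerate secant variety alone forces $\bIII_x=0$. The cones of Example \ref{ex:curve} show that it does not. The surface in $\nP^{d+1}$ which is a cone over the rational normal curve of degree $d\geq4$ has a secant variety of dimension four, and $\bF_{j,x}\neq0$ for all $j\leq d$.
\end{remark}

\begin{proof}[{\bf Proof of Theorem \ref{thm:inequality}}]
Let $M'$ be as in Lemma \ref{l:borel}. Proposition \ref{p:degeneration} gives $e_{k,1}\geq N_0(M')-N_1(M')$. Now \eqref{eq:main} follows from Proposition \ref{p:two} and Theorem \ref{t:macaulay}.

(1) Let $L$ be the span of the sets $L_j(h_j)$ for $j\geq0$, where $h_0=1$. Theorem \ref{t:macaulay} applied to $M'$ gives $h_{j-1}\geq\partial^1_j(h_j)$. By the second statement of that theorem, $L$ is a system. It is strongly stable, and it contains $P_1$ because $h_1=n$. The variety $X_L$ has the same numbers $h_j$ as $X$. By Proposition \ref{p:two} and Theorem \ref{t:macaulay}, it gives equality in \eqref{eq:main} for all $k$.

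(2) As $k\geq2$, we can choose $m\geq n$ with $\binom{m+k-1}{k}\geq m+\dim L$. Choose $d\geq k+1$ so large that $L$ may be regarded as a subspace of the space $H^0(\nP^m,\sO(d))$ of polynomials of degree at most $d$ in $m$ variables. Let $W$ be a generic subspace of this space of dimension $\binom{m+k}{k}+m$.

The bundle of $k$-jets of $\sO(d)$ has rank $\binom{m+k}{k}$ and is generated by $H^0(\nP^m,\sO(d))$, so it is generated by $W$. Also $\dim W\geq2m+2$, so $W$ embeds $\nP^m$. Let $Y$ be the image of the embedding given by $V'=L+W$. All its $k$-th osculating spaces have dimension $\ft_k(Y)=\binom{m+k}{k}-1$. Any two of them meet, since
$$\dim V'-1\leq\ft_k(Y)+m+\dim L\leq2\ft_k(Y).$$

For a generic point $p\in\nC^m$ and a generic vector $u$, let $J\subseteq H^0(\nP^m,\sO(d))$ consist of the polynomials of order at least $k+1$ at $p$ whose Taylor term of degree $k+1$ is killed by $D_u$. The codimension of $J$ is
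$$\binom{m+k}{k}+\binom{m+k-1}{k}\geq\dim W+\dim L.$$
So $W\cap(L+J)=0$, and therefore $V'\cap J=L\cap J$. In particular, $V'$ and $L$ have the same elements of order at least $k+2$ at $p$. Hence $h_j(Y)=h_j$ for $j\geq k+2$. Moreover, by \eqref{eq:excess},
$$e_{k,1}(Y)=\dim(V'\cap J)-\dim V'(x_0,x_1)\leq\dim(L\cap J)-\dim L(x_0,x_1)=e_{k,1}(X_L).$$
The last equality holds because the extra variables do not occur in $L$. Since $Y$ satisfies \eqref{eq:main}, it does so with equality.
\end{proof}

\begin{remark}
The extremal role of $L$ is parallel to that of lexicographic ideals in the restriction theorems of Green \cite{Gr} and Herzog-Popescu \cite{HP}. We do not obtain an optimal bound in terms of all the $h_j$ for arbitrary $s$. By Proposition \ref{p:degeneration}, the variety $v_d(\nP^n)$ minimizes $e_{k,s}$ among the varieties with its ranks. Such a bound would therefore compute the dimension of every linear system on $\nP^n$ defined by generic points of equal multiplicity.
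\end{remark}

\subsection{Veronese varieties}

Suppose that $n,d\geq2$ and that $M=P_d$ in Local Setup \ref{setup}. For $y\in B$ and $p\in P_d$, there is then a unique $f_{y,p}\in V$ with
$$f_{y,p}(y+z)=p(z)+O(|z|^{d+1}).$$
It depends holomorphically on $y$. For $F\in S_d$, let $G_y(F)\in S_{d+1}$ be the term of degree $d+1$ of $f_{y,F}(y+z)$. We consider the condition
\begin{equation}\label{eq:bompiani}
w^{d-1}\text{ divides }G_y(w^d)\text{ for all }y\in B\text{ and all nonzero }w\in S_1.
\end{equation}

\begin{lemma}\label{l:firstorder}
Let $1\leq s<n$ and $k<d\leq2k$. If $M=P_d$ and $\sigma_{k,s}(X)=\sigma_{k,s}(v_d(\nP^n))$, then \eqref{eq:bompiani} holds.
\end{lemma}

\begin{proof}
Fix $y\in B$ and write $G=G_y$. Let $u_0=0$ and let $u_1,\ldots,u_s$ be any linearly independent vectors. Define a linear map $R_t$ on $P_d$ by $R_tp(z)=t^{-j}f_{y,p}(y+tz)$ for $p\in S_j$. If $p_d$ denotes the part of $p$ of degree $d$, then
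$$R_tp=p+tG(p_d)+O(t^2).$$
Consider the map sending $p$ to the $k$-jets of $R_tp$ at $u_0,\ldots,u_s$. Its kernel is $P_d(u_0,\ldots,u_s)$ for $t=0$, and it is isomorphic to $V(y+tu_0,\ldots,y+tu_s)$ for small $t\neq0$. By hypothesis, the dimension of the first space equals the generic value of $\dim V(x_0,\ldots,x_s)$, which is its minimal value. So the kernels have constant dimension near $t=0$ and form a vector bundle.

Thus every $p\in P_d(u_0,\ldots,u_s)$ extends to a section $p+tp'+\cdots$ of this bundle. It follows that $p'+G(p_d)$ has order at least $k+1$ at $u_0$ and $u_1$. Homogenize this polynomial to degree $d+1$. The resulting form vanishes to order at least $2(k+1)-(d+1)$ along the line through $u_0$ and $u_1$, as one sees by making these two points coordinate points. Restricting to the hyperplane at infinity, we obtain
\begin{equation}\label{eq:order}
\ord_{u_1}G(p_d)\geq2k+1-d.
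\end{equation}

We now prove, for $2k+2-d\leq m\leq d$, the statement
\begin{equation*}
\ord_uF\geq m\ \Longrightarrow\ \ord_uG(F)\geq m-1\qquad\text{for all }u\neq0\text{ and }F\in S_d.\tag{$*_m$}
\end{equation*}
First let $m=2k+2-d$, so that $m\geq2$. Take linear forms $\ell$ and $w\neq0$ with $\ell(u)=1$ and $w(u)=0$. Put $u_1=u$ and choose independent vectors $u_2,\ldots,u_s$ in $\ker\ell\cap\ker w$, which is possible as $s<n$. Then
$$p=\ell^{d-k-1}(\ell-1)^{d-k-1}w^m$$
belongs to $P_d(u_0,\ldots,u_s)$, and $p_d=\ell^{d-m}w^m$. These forms span the space of all $F\in S_d$ with $\ord_uF\geq m$. So \eqref{eq:order} gives $(*_m)$.

Next assume $(*_m)$ with $2\leq m<d$, and let $\ord_uF\geq m+1$. Given $v\in\nC^n$, use linear changes of coordinates to extend $F$ to a family $F_t\in S_d$ with $\ord_{u+tv}F_t\geq m+1$. Differentiating $F_t(z+tv)$ at $t=0$ shows that $\ord_u\dot F\geq m$. Hence $\ord_uG(\dot F)\geq m-1$. Applying $(*_m)$ to $F_t$ and differentiating in the same way gives
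$$\ord_u\big(G(\dot F)+D_vG(F)\big)\geq m-1.$$
So every $D_vG(F)$ has order at least $m-1$ at $u$. As $G(F)(u)=0$ by $(*_m)$, we obtain $(*_{m+1})$.

Finally, $(*_d)$ shows that $G(w^d)$ has order at least $d-1$ along the hyperplane $w=0$.
\end{proof}

The next proposition is a form of Bompiani's characterization of Veronese varieties by quasi-asymptotic curves \cite{Bo}. According to Tr\'epreau \cite[Section 4]{Tr}, the original argument is written out only in dimensions two and three, so we give a proof.

\begin{proposition}\label{p:bompiani}
If $M=P_d$ and \eqref{eq:bompiani} holds, then $X$ is projectively equivalent to an open subset of $v_d(\nP^n)$.
\end{proposition}

\begin{proof}
Define a holomorphic map $\Psi:B\times(S_1\setminus\{0\})\to V$ by $\Psi(y,w)=f_{y,w^d}$. Write $G_y(w^d)=w^{d-1}Q$. Let $v\in\ker w$ and $w'\in S_1$, and differentiate the identity
$$\Psi(y+tv,w+tw')(y+tv+z)=(w+tw')(z)^d+O(|z|^{d+1})$$
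at $t=0$. We find that the derivative of $\Psi$ in the direction $(v,w')$ is the element of $V$ whose $d$-jet at $y$ is $w^{d-1}(d\cdot w'-D_vQ)$. It is zero for $w'=\frac1dD_vQ$.

So at a point $(y,w)$ where $\Psi$ has locally constant rank, the projection to $B$ of the fiber of $\Psi$ contains a smooth hypersurface germ through $y$. The function $\Psi(y,w)$ has order exactly $d$ at every point of this hypersurface. Hence near $y$,
\begin{equation}\label{eq:root}
\Psi(y,w)=\lambda_{y,w}^d
\end{equation}
for a unique germ $\lambda_{y,w}$ that vanishes at $y$ and has linear term $w$.

This extends to every pair $(y_0,w_0)$. Indeed, choose linear coordinates with $w_0=z_1$. By Weierstrass preparation with parameters $(y,w)$, the function $\Psi(y,w)(y+z)$ is a unit times a polynomial $z_1^d+a_1z_1^{d-1}+\cdots+a_d$. By \eqref{eq:root}, this polynomial is $(z_1+a_1/d)^d$ for a dense set of parameters, hence for all of them. So $\lambda_{y,w}(y+z)$ always exists and is holomorphic in $(y,w,z)$.

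By uniqueness, each Taylor coefficient of $\lambda_{y,w}$ is homogeneous of degree one in $w$. Being holomorphic on $S_1\setminus\{0\}$, it is linear in $w$. Thus the $\lambda_{y,w}$ and $0$ form an $n$-dimensional vector space $\Lambda_y$. After shrinking $B$, we may assume that each $\Lambda_y$ is spanned by a coordinate system on $B$ centered at $y$.

Let $y\neq y'$. If a nonzero $\lambda\in\Lambda_y$ vanishes at $y'$, with linear term $w$ there, then $\lambda^d=f_{y',w^d}$, and so $\lambda\in\Lambda_{y'}$. Therefore $\dim(\Lambda_y\cap\Lambda_{y'})=n-1$, and $\Lambda=\Lambda_y+\Lambda_{y'}$ has dimension $n+1$. Fix a nonzero $\lambda_0\in\Lambda_y\cap\Lambda_{y'}$ and let $\lambda_0(y'')\neq0$. The hyperplanes $\Lambda_y\cap\Lambda_{y''}$ and $\Lambda_{y'}\cap\Lambda_{y''}$ of $\Lambda_{y''}$ are distinct, since otherwise both would equal $\Lambda_y\cap\Lambda_{y'}$ and contain $\lambda_0$. Hence $\Lambda_{y''}\subseteq\Lambda$.

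The closed condition $\lambda^d\in V$ thus holds on infinitely many hyperplanes of $\Lambda$, so it holds on all of $\Lambda$. By polarization, $V$ contains all products of $d$ elements of $\Lambda$. As $\Lambda$ is spanned by a unit and a coordinate system at $y$, the $d$-jets of these products span $P_d$. Hence $V=S^d\Lambda$. So $X$ shares an analytic open set with a Veronese variety, and the result follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:veronese}}]
The hypothesis says that $M\supseteq P_d$. Since $d\geq k+1$, the numbers $\ft_k$ and $\theta_{k,s}$ are the same for $X$ and $v_d(\nP^n)$. So we compare $\sigma_{k,s}$. By Proposition \ref{p:degeneration},
$$\sigma_{k,s}(X)+1\geq\dim\frac{M}{M(u_0,\ldots,u_s)}\geq\dim\frac{P_d}{P_d(u_0,\ldots,u_s)}=\sigma_{k,s}(v_d(\nP^n))+1.$$
Suppose that equality holds, and that $M_{d+1}$ contains a nonzero form $F$. Then there is $p\in P_d$ such that $F-p$ has order at least $k+1$ at $u_0=0$ and at the generic point $u_1$. The polynomial $(F-p)(tu_1)$ has degree exactly $d+1\leq2k+1$, but it has at least $2k+2$ zeros, which is impossible. So $M=P_d$, and Lemma \ref{l:firstorder} and Proposition \ref{p:bompiani} apply. The converse is clear.
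\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:severi}}]
For $v_{k+1}(\nP^n)$ we have $V=P_{k+1}$ and $V(u_0,\ldots,u_s)=C_s$. So $e_{k,s}=0$ for all $s$, by \eqref{eq:excess}.

In case (1) we have $M\subsetneq P_{k+1}$, and hence $M_{k+1}\neq S_{k+1}$. A form of degree $k+1$ killed by $n-1$ generic directional derivatives is a multiple of $w^{k+1}$ for a generic linear form $w$. Such powers span $S_{k+1}$, so $C_{n-1}=0$. Now \eqref{eq:excess} gives $e_{k,n-1}\leq0$, and therefore $e_{k,n-1}=0$.

Conversely, let $e_{k,n-1}=0$. Theorem \ref{thm:vanishing} gives $\bF_{k+2,x}=0$, so $r=\ft_{k+1}\leq\binom{n+k+1}{n}-1$. If equality holds, we are in case (2) by Theorem \ref{thm:veronese} with $d=k+1$ and $s=n-1$.
\end{proof}

\begin{remark}
Neither of the restrictions $d\leq2k$ and $s<n$ can be removed from Theorem \ref{thm:veronese}. If $d>2k$ and $s\leq n$, then $s+1$ generic points of multiplicity $k+1$ impose independent conditions on $P_d$, so equality holds whenever $\ft_d$ is maximal. If $s=n$ and $d=k+1$, then by Theorem \ref{thm:vanishing}(3) equality holds whenever $r=\ft_d$ is maximal.
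\end{remark}

\end{document}
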